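\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def \one {\mathbf{1}}
\def \Z {\mathbb{Z}}
\def \eps {\varepsilon}
\def \sbs {\subseteq}

\begin{document}
\title[Uniformly Lipschitz Actions from the Cayley Graph]{Uniformly Lipschitz Actions on $\ell^p$ from the Cayley Graph of a Hyperbolic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gartland and Zheng showed that a hyperbolic group whose boundary has conformal dimension $Q$ acts properly on $\ell^p$ by uniformly Lipschitz affine maps, with compression exponent $1/p$, whenever $p<\frac{Q}{Q-1}$. We give a short, elementary proof of their theorem. An explicit average of paths from the identity to each group element defines a projection on an $\ell^p$-space of edges, and H\"older's inequality shows that this projection is bounded.
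\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}
\label{sec:intro}

An infinite group with Property (T) has no proper isometric action on a Hilbert space, and many hyperbolic groups have Property (T). Shalom predicted that this obstruction disappears for hyperbolic groups once isometric actions are replaced by {\it uniformly Lipschitz} ones, in which a single Lipschitz constant serves for all group elements (see \cite[Conjecture~35]{Nowak}).

\begin{conjecture}[Shalom] \label{conj:Shalom}
If $\Gamma$ is a hyperbolic group, then some uniformly Lipschitz affine action of $\Gamma$ on a Hilbert space is proper.
\end{conjecture}

\noindent The following results form the background to this article.
\begin{enumerate}
    \item Hyperbolic groups act properly and {\it isometrically} on $\ell^p$ for large $p$, by a theorem of Yu \cite{Yu}. Nica \cite{Nica} and Bourdon \cite{Bourdon} obtained explicit ranges of exponents for actions on $L^p$-spaces. Bourdon's threshold is the conformal dimension of the boundary.

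    \item For $p$ near $1$, Alvarez and Lafforgue \cite{AL} obtained proper isometric actions on {\it quotients} of $\ell^p$.

    \item Dru\c{t}u and Mackay \cite{DM} and Gartland \cite{Gartland} constructed proper {\it uniformly Lipschitz} affine actions of hyperbolic groups on $\ell^1$.

    \item Nishikawa \cite{Nishikawa} confirmed Conjecture~\ref{conj:Shalom} for cocompact lattices in Sp$(n,1)$.
\end{enumerate}

Gartland and Zheng recently extended item (3) to an interval of exponents. Our purpose is to give a simpler proof of their result. Throughout, $1\leq p<\infty$, and $\frac{Q}{Q-1}$ is read as $\infty$ if $Q\leq 1$. The number $Q$ is defined in \S\ref{ss:confdim}.

\begin{theorem}[{\cite[Theorem~1.1]{GZ}}] \label{thm:main}
Suppose that $\Gamma$ is a finitely generated hyperbolic group, that $\partial\Gamma$ has Assouad conformal dimension $Q$, and that $p<\frac{Q}{Q-1}$. Then there is a proper uniformly Lipschitz affine action of $\Gamma$ on $\ell^p$ with compression exponent $1/p$.
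\end{theorem}

\noindent The last condition means that $\|g\cdot 0\|_p\geq C^{-1}|g|^{1/p}-C$ for some constant $C$ and all $g\in\Gamma$, where $|g|$ is the word length. The proof is completed in \S\ref{sec:lpactions}.

\subsection{Proof strategy and its inspiration}

\subsubsection{Strategy}
Join two elements of $\Gamma$ by an edge when their distance is at most a suitable constant, and call the set of directed edges $E$. For each $x\in\Gamma$ we write down a function $\theta_x$ on $E$ that is an average of paths from the identity to $x$. The linear map $T$ sending the edge $(x,y)$ to $\theta_y-\theta_x$ is then a projection that annihilates cycles. If $\lambda_g$ denotes translation by $g$, it follows formally that
\begin{equation} \label{eq:action}
    g\cdot f := T\lambda_g f+(I-T)f+\theta_g
\end{equation}
is an affine action. Our paths stay near geodesics, so $\|\theta_g\|_p$ is comparable to $|g|^{1/p}$. It only remains to make $T$ bounded on $\ell^p(E)$.

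Let $q$ be the exponent conjugate to $p$. The hypothesis says that $q>Q$, so $\partial\Gamma$ carries a metric $\rho$ of dimension less than $q$ that is quasisymmetric to a visual metric. We push each edge to the boundary and measure it with $\rho$. The resulting lengths have exponentially small $\ell^q$-norm on spheres (Lemma~\ref{lem:decay}). We build $\theta_x$ from $\rho$-Lipschitz cutoff functions, so that these lengths control the matrix entries of $T$. The part of the matrix at distance $k$ from the diagonal then has exponentially small rows in $\ell^q$, and it has boundedly many nonzero entries in each column. H\"older's inequality finishes the argument.

\subsubsection{Inspiration}
Several ingredients are borrowed. Gartland and Zheng \cite{GZ} already take averaged quasi-geodesics as the cocycle, bound it from below one level at a time, and extend the action across a complemented subspace. The isometric action on $\ell^p$-chains modulo cycles is that of Alvarez and Lafforgue \cite{AL}; the role of $T$ is to lift this quotient back into $\ell^p$. Averages of paths whose dependence on an endpoint decays exponentially go back to Mineyev \cite{Mineyev}. The device of multiplying partitions of unity on consecutive levels appears in work of Bonk, Saksman, and Soto \cite[Proposition~6.3]{BSS} and of Soto \cite[\S4]{Soto}, who use it to realize function spaces as retracts of sequence spaces on a hyperbolic filling. Lemma~\ref{lem:decay} is a form of the principle, used in \cite{BP,Bourdon}, that Lipschitz functions on a boundary of dimension less than $q$ extend to functions with gradient in $\ell^q$. What we add is a closed formula on the group itself and a direct estimate that reaches the full range of $p$.

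\subsection{Organization}
Notation and two elementary facts about hyperbolic groups are in \S\ref{sec:prelims}. The conformal dimension is used in \S\ref{sec:lengths}. We define the functions $\theta_x$ in \S\ref{sec:paths}, and in \S\ref{sec:lpactions} we bound $T$ and deduce Theorem~\ref{thm:main}.

\subsection{Comparison with the work of Gartland and Zheng}
The proof in \cite{GZ} places a snowflake of the boundary in a Euclidean cube by Assouad's embedding theorem and builds a dyadic hyperbolic filling of the image. This filling is shown to be quasi-isometric to $\Gamma$, through a second filling and the theorems of Bonk and Schramm \cite{BS}. It is then enlarged so that $\Gamma$ becomes a Lipschitz retract. The representation comes from the Laplacian of a Markov operator with an exact Wasserstein contraction property.

None of these steps is needed here. We stay on $\Gamma$, so there is no action to transfer. Our averages need not be iterates of one operator, so Lipschitz cutoffs replace the contraction property and the Euclidean structure behind it. Apart from the standard facts recalled in \S\ref{sec:prelims}, the proof is self-contained. The range of exponents is the same as in \cite{GZ}, and we obtain no new case of Conjecture~\ref{conj:Shalom}.

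\section{Preliminaries}
\label{sec:prelims}

\subsection{Hyperbolic groups}
The trivial action satisfies Theorem~\ref{thm:main} when $\Gamma$ is finite, so let $\Gamma$ be an infinite hyperbolic group with identity $o$ and word metric $d(x,y)=|x^{-1}y|$. Write $S_n=\{x:|x|=n\}$, and let $B_R(x)$ be the closed ball of radius $R$ about $x$. Its cardinality is finite and independent of $x$.

The {\it Gromov product} $(x|y)=\frac12(|x|+|y|-d(x,y))$ extends to $\Gamma\cup\partial\Gamma$ by $(a|b)=\sup\liminf_{i,j}(a_i|b_j)$, where the supremum is over sequences in $\Gamma$ converging to $a$ and $b$. We use the following standard facts \cite[Chapter~III.H.3]{BH}. There is $\delta\geq 1$ such that
\begin{equation} \label{eq:hyp}
    (a|c)\geq\min\{(a|b),(b|c)\}-\delta \qquad (a,b,c\in\Gamma\cup\partial\Gamma).
\end{equation}
For some $\eps>0$ there is a {\it visual metric} $\sigma$ on $\partial\Gamma$, that is, a metric with $\sigma(\xi,\eta)$ comparable to $2^{-\eps(\xi|\eta)}$, and $(\partial\Gamma,\sigma)$ is compact. Also, like every infinite finitely generated group, $\Gamma$ contains a geodesic line $\gamma:\Z\to\Gamma$ with $\gamma(0)=o$. Its ends are two distinct points of $\partial\Gamma$.

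The next two lemmas are well known (for the first, compare \cite[Lemma~3.1]{BM}).

\begin{lemma} \label{lem:hat}
There is a map $x\mapsto\hat x$ from $\Gamma$ to $\partial\Gamma$ with $(x|\hat x)\geq|x|-\delta$ for all $x$.
\end{lemma}

\begin{proof}
Fix $x$. We have $(\gamma(n)|\gamma(-n))=0$. By \eqref{eq:hyp}, after reversing $\gamma$ if necessary, $(x^{-1}|\gamma(n))\leq\delta$ for infinitely many $n>0$. For these $n$,
$$(x|x\gamma(n))=|x|-(x^{-1}|\gamma(n))\geq|x|-\delta.$$
Let $\hat x$ be the endpoint of the ray $(x\gamma(n))_{n\geq0}$.
\end{proof}

We fix such a map. For $D\geq0$ and $x\in\Gamma$, define the {\it interval}
$$I_D(x):=\{z\in\Gamma:|z|+d(z,x)\leq|x|+D\}=\{z\in\Gamma:(z^{-1}|z^{-1}x)\leq D/2\}.$$
Thus $I_0(x)$ is the union of the geodesics from $o$ to $x$.

\begin{lemma} \label{lem:thin}
If $u,v\in I_D(x)$, then $d(u,v)\leq\bigl||u|-|v|\bigr|+D+2\delta$.
\end{lemma}

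\begin{proof}
The hypothesis says that $(u|x)\geq|u|-D/2$ and $(v|x)\geq|v|-D/2$. By \eqref{eq:hyp}, $(u|v)\geq\min\{|u|,|v|\}-D/2-\delta$. Substitute this into $d(u,v)=|u|+|v|-2(u|v)$.
\end{proof}

\subsection{Conformal dimension}
\label{ss:confdim}
The {\it Assouad conformal dimension} $Q$ of $\partial\Gamma$ is the infimum of those $s\geq0$ for which $\partial\Gamma$ has a metric $\rho$ with the following properties, for some constants $K,\alpha\geq1$.
\begin{itemize}
    \item[(Q1)] {\it Power quasisymmetry.} If $t\geq 0$ and $\sigma(\xi,\eta)\leq t\,\sigma(\xi,\zeta)$, then
    $$\rho(\xi,\eta)\leq K\max\{t^{\alpha},t^{1/\alpha}\}\,\rho(\xi,\zeta).$$
    \item[(Q2)] {\it Dimension bound.} For $0<t<R$, each $\rho$-ball of radius $R$ is covered by at most $K(R/t)^s$ balls of radius $t$.
\end{itemize}
The number $Q$ is finite \cite[Theorem~9.2]{BS}.

From now on, fix $p<\frac{Q}{Q-1}$ and let $q\in(1,\infty]$ satisfy $\frac1p+\frac1q=1$. Then $q>Q$, so we may fix $s<q$ and a metric $\rho$ satisfying (Q1) and (Q2). This metric is bounded by (Q1), and we rescale it so that $\rho\leq1$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on the data fixed so far.

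Given $\xi$, we can choose $\zeta$ with $\sigma(\xi,\zeta)$ at least half the $\sigma$-diameter of $\partial\Gamma$. Then (Q1) gives
\begin{equation} \label{eq:holder}
    \rho(\xi,\eta)\lesssim\sigma(\xi,\eta)^{1/\alpha}.
\end{equation}
So the identity map $(\partial\Gamma,\sigma)\to(\partial\Gamma,\rho)$ is continuous, and by compactness its inverse is uniformly continuous. Hence we may also fix $\tau>0$ such that
\begin{equation} \label{eq:tau}
    \rho(\xi,\eta)<\tau\quad\Longrightarrow\quad(\xi|\eta)>3\delta.
\end{equation}

\section{Boundary Lengths of Edges}
\label{sec:lengths}

This section contains the only use of the inequality $s<q$.

\begin{definition}[Edges and Boundary Lengths]
The set of {\it edges} is
$$E:=\{(x,y)\in\Gamma\times\Gamma:d(x,y)\leq9\delta\},$$
and $E_k:=\{(x,y)\in E:|x|=k\}$ for $k\geq0$. The {\it boundary length} of an edge is $r(x,y):=\rho(\hat x,\hat y)$.
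\end{definition}

\begin{lemma} \label{lem:decay}
There is $\kappa>0$ such that $\|r\|_{\ell^q(E_k)}\lesssim2^{-\kappa k}$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $(x,y)\in E_k$. Both $(x|y)$ and $|y|$ are at least $k-9\delta$, so
$$(\hat x|\hat y)\geq\min\{(\hat x|x),(x|y),(y|\hat y)\}-2\delta\geq k-12\delta.$$
Thus $\sigma(\hat x,\hat y)\lesssim2^{-\eps k}$, and \eqref{eq:holder} gives $M:=\max_{E_k}r\lesssim2^{-\eps k/\alpha}$. This settles the case $q=\infty$, so assume $q<\infty$.

If $z\in S_k$ and $d(x,z)>6\delta$, then
$$k-3\delta>(x|z)\geq\min\{k-\delta,(\hat x|\hat z)\}-2\delta.$$
Hence $(\hat x|\hat z)<k$, and $\sigma(\hat x,\hat y)\lesssim2^{-\eps k}\lesssim\sigma(\hat x,\hat z)$. By (Q1), there is a constant $H\geq1$, independent of $k,x,y,z$, with
\begin{equation} \label{eq:separated}
    r(x,y)\leq H\rho(\hat x,\hat z).
\end{equation}

For $0<t\leq1$, let $A\sbs S_k$ be the set of initial points of the edges in $E_k$ with $r>t$. Choose a maximal subset $A'\sbs A$ whose points are at mutual distance greater than $6\delta$. By maximality, $\#A\lesssim\#A'$. By \eqref{eq:separated}, the points $\hat x$ with $x\in A'$ are at mutual $\rho$-distance greater than $t/H$. Each ball of radius $t/(2H)$ contains at most one of them, so $\#A'\lesssim t^{-s}$ by (Q2). Since boundedly many edges start at each point, $\#\{e\in E_k:r(e)>t\}\lesssim t^{-s}$. Therefore
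$$\sum_{e\in E_k}r(e)^q=q\int_0^Mt^{q-1}\,\#\{e\in E_k:r(e)>t\}\,dt\lesssim M^{q-s},$$
and we may take $\kappa=\frac{\eps}{\alpha}(1-\frac sq)$.
\end{proof}

\section{Averaged Paths}
\label{sec:paths}

We first replace the indicator function of $I_0(x)$ by a weight that changes little when $x$ moves along a distant edge. To decide how much weight $z$ receives, we translate $z$ to the identity and compare the directions in which $o$ and $x$ then lie.

\begin{definition}[Weights]
For $z\in\Gamma$, let $F_z:=\{\xi\in\partial\Gamma:(z^{-1}|\xi)\leq\delta\}$. For $x\in\Gamma$, define $w_x:\Gamma\to[0,1]$ by
\begin{equation*}
    w_x(z):=\begin{cases}
        \one_{I_0(x)}(z) & \text{if } d(z,x)\leq6\delta,\\[3pt]
        \max\bigl\{0,\,1-\tau^{-1}\rho\bigl(\widehat{z^{-1}x},F_z\bigr)\bigr\} & \text{if } d(z,x)>6\delta,
    \end{cases}
\end{equation*}
where the distance to the empty set is $\infty$.
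\end{definition}

\begin{lemma} \label{lem:weights}
The following hold for all $x,z\in\Gamma$.
\begin{enumerate}
    \item If $z\in I_0(x)$, then $w_x(z)=1$.
    \item If $w_x(z)>0$, then $z\in I_{6\delta}(x)$, and either $z=x$ or $|z|<|x|$.
    \item If $(x,y)\in E$ and $d(z,x)>15\delta$, then $|w_x(z)-w_y(z)|\leq\tau^{-1}r(z^{-1}x,z^{-1}y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate if $d(z,x)\leq6\delta$. Otherwise put $a=z^{-1}$ and $b=z^{-1}x$, so that $(b|\hat b)>5\delta$ by Lemma~\ref{lem:hat}.

If $z\in I_0(x)$, then $0=(a|b)\geq\min\{(a|\hat b),(\hat b|b)\}-\delta$. This forces $(a|\hat b)\leq\delta$, that is, $\hat b\in F_z$. Item (1) follows.

If $w_x(z)>0$, then by \eqref{eq:tau} some $\xi\in F_z$ has $(\hat b|\xi)>3\delta$. From
$$\delta\geq(a|\xi)\geq\min\{(a|b),(b|\hat b),(\hat b|\xi)\}-2\delta$$
we get $(a|b)\leq3\delta$. So $z\in I_{6\delta}(x)$, and $|z|\leq|x|+6\delta-d(z,x)<|x|$. This is (2).

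In (3), both $d(z,x)$ and $d(z,y)$ exceed $6\delta$. Thus $w_x(z)$ and $w_y(z)$ are the values of one $\tau^{-1}$-Lipschitz function on $(\partial\Gamma,\rho)$ at $\widehat{z^{-1}x}$ and $\widehat{z^{-1}y}$.
\end{proof}

We now choose a point independently from each of the spheres $S_0,\dots,S_{|x|}$, with probability proportional to $w_x$, and take the expectation of the resulting path.

\begin{definition}[Averaged Paths]
For $x,u,v\in\Gamma$ and $n\geq0$, set
$$W_x(n):=\max\Bigl\{1,\sum_{z\in S_n}w_x(z)\Bigr\},\qquad m_x(u):=\frac{w_x(u)}{W_x(|u|)},$$
and
\begin{equation*}
    \theta_x(u,v):=\begin{cases}
        m_x(u)\,m_x(v) & \text{if } |v|=|u|+1,\\
        0 & \text{otherwise.}
    \end{cases}
\end{equation*}
\end{definition}

Let $c_{00}(X)$ denote the finitely supported real functions on a set $X$, with standard basis $(\one_x)_{x\in X}$. The {\it boundary operator} $\partial:c_{00}(E)\to c_{00}(\Gamma)$ is the linear map with $\partial\one_{(u,v)}=\one_v-\one_u$.

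\begin{proposition} \label{prop:paths}
For every $x\in\Gamma$, we have $\theta_x\in c_{00}(E)$,
$$\partial\theta_x=\one_x-\one_o,\qquad\text{and}\qquad|x|\lesssim\|\theta_x\|_p^p\leq|x|.$$
\end{proposition}

\begin{proof}
Let $\mu_n=m_x\one_{S_n}$. For $0\leq n\leq|x|$, the sphere $S_n$ meets $I_0(x)$, so $\mu_n$ is a probability measure by Lemma~\ref{lem:weights}(1). In particular $\mu_0=\one_o$. By Lemma~\ref{lem:weights}(2), $\mu_{|x|}=\one_x$, and $\mu_n=0$ for $n>|x|$. Thus
$$\theta_x=\sum_{n=0}^{|x|-1}\mu_n\otimes\mu_{n+1}.$$
Every $\mu_n$ is supported in $I_{6\delta}(x)$. By Lemma~\ref{lem:thin}, each summand is supported on pairs at distance at most $1+8\delta\leq9\delta$, hence in $E$. The boundaries $\partial(\mu_n\otimes\mu_{n+1})=\mu_{n+1}-\mu_n$ sum to $\one_x-\one_o$.

By Lemma~\ref{lem:thin} again, the support of $\mu_n$ has at most $N:=\#B_{8\delta}(o)$ points. So the $|x|$ summands are disjointly supported probability measures, each with an atom of mass at least $N^{-2}$. It follows that $N^{-2p}|x|\leq\|\theta_x\|_p^p\leq|x|$.
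\end{proof}

\section{Actions on \texorpdfstring{$\ell^p$}{lp}}
\label{sec:lpactions}

Let $\Theta:c_{00}(\Gamma)\to c_{00}(E)$ be the linear map with $\Theta\one_x=\theta_x$, and set $T:=\Theta\partial$. Explicitly, $T\one_{(x,y)}=\theta_y-\theta_x$.

\begin{lemma} \label{lem:bounded}
The map $T$ extends to a bounded operator on $\ell^p(E)$.
\end{lemma}

\begin{proof}
Suppose that every row of a matrix $(M_{ij})$ has $\ell^q$-norm at most $A$ and every column has at most $N$ nonzero entries. Then H\"older's inequality gives
\begin{equation} \label{eq:matrix}
    \|Mf\|_p^p\leq A^p\sum_i\sum_{j:\,M_{ij}\neq0}|f(j)|^p\leq A^pN\|f\|_p^p.
\end{equation}
The entry of $T$ in row $(u,v)$ and column $(x,y)$ is $\theta_y(u,v)-\theta_x(u,v)$. For $k\geq0$, let $T_k$ be the matrix that keeps the entries with $d(u,x)=k$ and is zero elsewhere. We will apply \eqref{eq:matrix} to $T_k$. Note that for $(x,y)\in E$, Lemma~\ref{lem:weights}(2) and the triangle inequality show that
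\begin{equation} \label{eq:support}
    w_x\text{ and }w_y\text{ are both supported in }I_{24\delta}(x).
\end{equation}

\medskip
\noindent{\bf Columns.}
Fix $(x,y)\in E$. If the entry of $T_k$ in row $(u,v)$ is nonzero, then $u\in I_{24\delta}(x)$ and $d(u,x)=k$, so $|x|-k\leq|u|\leq|x|-k+24\delta$. By Lemma~\ref{lem:thin}, these points $u$ form a set of diameter at most $50\delta$. Since $v\in B_{9\delta}(u)$, the number of nonzero entries in the column is $\lesssim1$.

\medskip
\noindent{\bf Rows.}
Fix $(u,v)\in E$. We claim that for every $(x,y)\in E$,
\begin{equation} \label{eq:entry}
    |\theta_x(u,v)-\theta_y(u,v)|\leq2\sum_{z\in B_{27\delta}(u)}|w_x(z)-w_y(z)|.
\end{equation}
We may assume that the left side is nonzero. Then $u\in I_{24\delta}(x)$, and $u\in S_n$, $v\in S_{n+1}$ for some $n$. Since the weights lie in $[0,1]$ and $W_x,W_y\geq1$,
$$|m_x(u)-m_y(u)|\leq|w_x(u)-w_y(u)|+|W_x(n)-W_y(n)|\leq2\sum_{z\in S_n}|w_x(z)-w_y(z)|.$$
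The same holds for $v$ and $S_{n+1}$. As $m_x$ and $m_y$ take values in $[0,1]$, we obtain
$$|\theta_x(u,v)-\theta_y(u,v)|\leq2\sum_{z\in S_n\cup S_{n+1}}|w_x(z)-w_y(z)|.$$
By \eqref{eq:support} and Lemma~\ref{lem:thin}, every $z$ contributing to this sum has $d(z,u)\leq1+26\delta\leq27\delta$. This proves \eqref{eq:entry}.

Suppose that $k>42\delta$. If $d(u,x)=k$ and $z\in B_{27\delta}(u)$, then $|z^{-1}x|\geq k-27\delta>15\delta$, so Lemma~\ref{lem:weights}(3) applies to each term of \eqref{eq:entry}. For fixed $z$, the map $(x,y)\mapsto(z^{-1}x,z^{-1}y)$ is a bijection of $E$. By the triangle inequality in $\ell^q$ and Lemma~\ref{lem:decay}, row $(u,v)$ of $T_k$ therefore has $\ell^q$-norm at most
$$2\tau^{-1}\cdot\#B_{27\delta}(o)\sum_{j\geq k-27\delta}\|r\|_{\ell^q(E_j)}\lesssim2^{-\kappa k}.$$
For $k\leq42\delta$, the row has boundedly many nonzero entries, all in $[-1,1]$, so its norm is again $\lesssim2^{-\kappa k}$.

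\medskip
Now \eqref{eq:matrix} gives $\|T_k\|_{p\to p}\lesssim2^{-\kappa k}$. Hence $\sum_{k\geq0}T_k$ converges in operator norm, and it agrees with $T$ on each basis vector.
\end{proof}

Only the algebra behind \eqref{eq:action} is left to check.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $E$ is countably infinite, $\ell^p(E)$ is isometric to $\ell^p$. Let $\lambda_g$ denote left translation by $g$, on functions on $\Gamma$ and on $E$. It is an isometry of $\ell^p(E)$ and commutes with $\partial$.

Proposition~\ref{prop:paths} gives $\partial T\one_{(x,y)}=\one_y-\one_x$, so $\partial T=\partial$ on $c_{00}(E)$. Consequently
\begin{equation} \label{eq:TgT}
    T\lambda_gT=\Theta\lambda_g\partial T=\Theta\lambda_g\partial=T\lambda_g
\end{equation}
on $c_{00}(E)$. By Lemma~\ref{lem:bounded}, $T\lambda_gT=T\lambda_g$ on all of $\ell^p(E)$, and in particular $T^2=T$. Define
$$\pi(g):=T\lambda_g+I-T.$$
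Then $\pi(o)=I$. Since $T\lambda_g(I-T)=0$ and $(I-T)T=0$, we also have
$$\pi(g)\pi(h)=T\lambda_gT\lambda_h+(I-T)^2=T\lambda_{gh}+I-T=\pi(gh).$$
So $\pi$ is a representation of $\Gamma$, and $\|\pi(g)\|\leq1+2\|T\|$ for all $g$.

Next, $\theta_o=0$, so $T\theta_h=\Theta(\one_h-\one_o)=\theta_h$. Therefore
$$\pi(g)\theta_h=T\lambda_g\theta_h=\Theta(\one_{gh}-\one_g)=\theta_{gh}-\theta_g.$$
This is the cocycle identity, and so $g\cdot f=\pi(g)f+\theta_g$ is a uniformly Lipschitz affine action on $\ell^p(E)$. Finally, Proposition~\ref{prop:paths} gives $|g|^{1/p}\lesssim\|\theta_g\|_p=\|g\cdot0\|_p$. Hence the action is proper and has compression exponent $1/p$.
\end{proof}

\begin{thebibliography}{BSS18}

\bibitem[AL16]{AL}
A.~Alvarez and V.~Lafforgue, \emph{Actions affines isom\'etriques propres des groupes hyperboliques sur des quotients d'espaces $\ell^p$}, arXiv:1609.09797.

\bibitem[BM91]{BM}
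M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[BSS18]{BSS}
M.~Bonk, E.~Saksman, and T.~Soto, \emph{Triebel--Lizorkin spaces on metric spaces via hyperbolic fillings}, Indiana Univ. Math. J. \textbf{67} (2018).

\bibitem[BS00]{BS}
M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem[Bou16]{Bourdon}
M.~Bourdon, \emph{Cohomologie et actions isom\'etriques propres sur les espaces $L_p$}, in Geometry, Topology, and Dynamics in Negative Curvature, London Math. Soc. Lecture Note Ser. 425, Cambridge Univ. Press, 2016.

\bibitem[BP03]{BP}
M.~Bourdon and H.~Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. \textbf{558} (2003), 85--108.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

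\bibitem[DM23]{DM}
C.~Dru\c{t}u and J.~M.~Mackay, \emph{Actions of acylindrically hyperbolic groups on $\ell^1$}, arXiv:2309.12915.

\bibitem[Gar24]{Gartland}
C.~Gartland, \emph{Hyperbolic metric spaces and stochastic embeddings}, arXiv:2406.10986.

\bibitem[GZ26]{GZ}
C.~Gartland and T.~Zheng, \emph{Uniformly Lipschitz hyperbolic group actions on $\ell^p$}, arXiv:2609.30583.

\bibitem[Min01]{Mineyev}
I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem[Nic13]{Nica}
B.~Nica, \emph{Proper isometric actions of hyperbolic groups on $L^p$-spaces}, Compos. Math. \textbf{149} (2013), 773--792.

\bibitem[Nis20]{Nishikawa}
S.~Nishikawa, \emph{${\rm Sp}(n,1)$ admits a proper 1-cocycle for a uniformly bounded representation}, preprint, 2020.

\bibitem[Now15]{Nowak}
P.~W.~Nowak, \emph{Group actions on Banach spaces}, in Handbook of Group Actions, Vol.~II, International Press, 2015.

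\bibitem[Sot16]{Soto}
T.~Soto, \emph{Besov spaces via hyperbolic fillings}, arXiv:1606.08082.

\bibitem[Yu05]{Yu}
G.~Yu, \emph{Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces}, Geom. Funct. Anal. \textbf{15} (2005), 1144--1151.

\end{thebibliography}

\end{document}
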